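\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ff}[2]{#1^{\underline{#2}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The elliptic families of multilabelled increasing trees]{The elliptic families of multilabelled increasing trees and their hook-length formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Multilabelled trees, Increasing trees, Elliptic functions, Hook-length formulas, Briot--Bouquet equations}
\subjclass[2020]{05C05, 05A15, 05A19, 33E05, 34M05}

\begin{abstract}
Kuba and Panholzer found families of increasing trees with two labels per node whose exponential generating function, or its derivative, is an elliptic function. We determine all families with this property, for arbitrary non-negative degree-weights and for any finite set of admissible numbers of labels per node.

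In an elliptic family every node carries the same number $k$ of labels, $k$ is one of $2,3,4,6$, and the degree-weights come from an explicit list. All four values of $k$ occur, and we give a hook-length formula in terms of a lattice sum for every family in the list. For $k$-labelled trees we also classify the families in which the derivative of the generating function is merely meromorphic. Free multilabelled and $k$-tuple labelled increasing trees are never elliptic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multilabelled increasing trees and elliptic functions}
In a multilabelled increasing tree the integers $1,\dots,N$ are distributed over the nodes of a rooted tree. Every node receives at least one of them, and all labels of a node exceed all labels of its parent. With one label per node these are the classical increasing trees~\cite{BFS}. The general notion is due to Kuba and Panholzer~\cite{KP}. They studied $k$-labelled trees, which have exactly $k$ labels per node, as well as unilabelled-bilabelled, free multilabelled and $k$-tuple labelled trees. The bilabelled case $k=2$ is closely related to increasing diamonds~\cite{BDFGH,KP2}.

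We call a family \emph{elliptic} if the derivative $T'(z)$ of its generating function extends to a non-constant elliptic function. This holds in particular when $T(z)$ itself is elliptic. All elliptic families found in~\cite{KP} are bilabelled: trees with a quadratic or cubic degree-weight generating function, and unordered trees with even out-degrees.

Elliptic functions are known to count other trees as well. Conrad and Flajolet~\cite{CF} interpreted Dixon's functions by increasing trees with a parity condition on the levels. Deb~\cite{Deb} extended their model and related it to bilabelled trees. On the analytic side, Eremenko, Liao and Ng~\cite{ELN} proved that a meromorphic solution with a pole of a polynomial equation $P(y,y^{(k)})=0$ is an elliptic function, possibly degenerate. Entire solutions were settled recently in~\cite{ENZ,Mar}. These theorems apply to $k$-labelled trees of bounded degree, but they do not say for which weights the generating function is meromorphic.

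The aim of this work is a complete list. Theorems~\ref{thm:main} and~\ref{thm:nonregular} together give the following result.

\begin{quote}
\emph{A family of multilabelled increasing trees with a bounded number of labels per node is elliptic if and only if it is $k$-labelled with $k\in\{2,3,4,6\}$ and its degree-weight generating function is one of the functions $\varphi_R$ of elliptic type defined in Section~\ref{sec:main}.}
\end{quote}

Nothing is assumed about the degree-weights apart from non-negativity and $\varphi_0>0$. The simplest new families have the degree-weight generating functions
\[
1+10t+10t^2\quad(k=3),\qquad 2\cosh t-1\quad(k=3),\qquad 1+28t+35t^2\quad(k=4).
\]
Theorem~\ref{thm:other} treats the two remaining models of~\cite{KP}, so the question is settled for every kind of labelling introduced there.

For $k$-labelled trees, positivity reduces the problem to two shapes of weights. We then use the uniqueness of Laurent expansions at poles. This argument, including the use of a first integral for even $k$, is taken from~\cite{ELN}. Combined with the rotational symmetry of $T(z)$, it leads to the discrete groups of motions of the plane. Labellings with several node sizes need a different idea, namely the divisibility statement of Lemma~\ref{lem:div}.

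\subsection{Weighted ordered tree families}
Let $\mathcal O(n)$ be the set of ordered trees with $n$ nodes. Fix \emph{degree-weights} $\varphi_j\ge0$ with $\varphi_0>0$, and put $\varphi(t)=\sum_{j\ge0}\varphi_jt^j$. Fix also integers $1\le k\le m$ and \emph{bucket-weights} $\psi_k,\dots,\psi_m\ge0$ with $\psi_k\psi_m>0$. A node with $j$ children and $b$ labels has weight $\varphi_j\psi_b$, and the weight of a tree is the product over its nodes. Moving a constant factor into $\varphi$, we assume $\psi_k=1$.

Let $T(z)$ be the exponential generating function of the multilabelled increasing ordered trees with these weights, where $z$ marks labels. The root holds the smallest labels, so
\begin{equation}\label{eq:volterra}
T=\sum_{b=k}^{m}\psi_b\,I^b\varphi(T),\qquad (Ig)(z)=\int_0^zg(x)\,dx .
\end{equation}
The unilabelled-bilabelled trees have $k=1$, $m=2$ and $\psi_2=1$. The $k$-labelled trees have $m=k$. For them $T(z)=\sum_{n\ge1}T_nz^{kn}/(kn)!$ and
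\begin{equation}\label{eq:ode}
T^{(k)}(z)=\varphi(T(z)),\qquad T(0)=\dots=T^{(k-1)}(0)=0 .
\end{equation}

\subsection{Hook-length formul\ae}
The hook-length $h_v$ of a node $v$ is the size of the subtree rooted at $v$. For every $k$-labelled family it is shown in~\cite{KP} that
\begin{equation}\label{eq:hook}
H_n:=\sum_{\mathfrak t\in\mathcal O(n)}\prod_{v\in\mathfrak t}\frac{\varphi_{\deg(v)}}{\ff{(kh_v)}{k}}=\frac{T_n}{(kn)!}.
\end{equation}
For strict-binary bilabelled trees, $H_n$ is evaluated there as a sum over a square lattice. We obtain a lattice sum for every elliptic family. For instance, let $\mathcal M(n)$ be the set of unary-binary trees with $n$ nodes, and let $\iota(\mathfrak t)$ count the nodes of $\mathfrak t$ that are not leaves. Then
\begin{multline*}
\sum_{\mathfrak t\in\mathcal M(n)}\frac{10^{\iota(\mathfrak t)}}{\prod_{v\in\mathfrak t}3h_v(3h_v-1)(3h_v-2)}\\
=3(3n+1)(3n+2)\left(\frac{4\sqrt3\,\pi^3}{\Gamma(\frac13)^9}\right)^{n+1}
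\sum_{\substack{\alpha\in\Z[e^{2\pi i/3}]\\ \alpha\equiv1\bmod\sqrt{-3}}}\frac1{\alpha^{3n+3}}.
\end{multline*}

\subsection{Notation}
We write $\ff xj=x(x-1)\cdots(x-j+1)$, $D=d/dz$ and $\zeta_j=e^{2\pi i/j}$. The radius of convergence of $T$ is $\rho$. Any assumption on the analytic continuation of $T'$ includes $\rho>0$.

\section{The dominant singularity}

A pole of $T'$ at $\rho$ restricts the degree-weights severely.

\begin{lemma}\label{lem:growth}
Let $T$ and $\varphi$ be power series with non-negative coefficients. Suppose that $0<\rho<\infty$, that $T'$ is meromorphic at $\rho$, and that $\varphi(T(x))/T^{(k)}(x)$ has a finite positive limit as $x\uparrow\rho$. Then $\varphi$ is entire, and $T'$ has a pole at $\rho$, of order $p+1$ say.
\begin{enumerate}
\item[(a)] If $p\ge1$, then $\varphi$ is a polynomial of degree $1+k/p$.
\item[(b)] If $p=0$, then $\varphi$ has exponential type, and for some $\lambda>0$ the function $V=e^{-\lambda T}$ is holomorphic at $\rho$ with a simple zero. If in addition $\varphi(T(z))$ is meromorphic at $\rho$, then $\varphi$ is a Laurent polynomial in $e^{\lambda t}$.
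\end{enumerate}
\end{lemma}

\begin{proof}
By Pringsheim's theorem $\rho$ is singular, so it is a pole of $T'$. Hence $T(x)\to\infty$, and $\varphi$ is entire. Moreover $\varphi(T(x))\asymp(\rho-x)^{-p-k}$ and $|\varphi(t)|\le\varphi(|t|)$.

If $p\ge1$, then $T(x)\asymp(\rho-x)^{-p}$. Thus $\varphi(t)\asymp t^{1+k/p}$ as $t\to+\infty$, which gives (a).

If $p=0$, then $T=-\lambda^{-1}\log(\rho-z)$ plus a function holomorphic at $\rho$, with $\lambda>0$. So $V$ is a local coordinate at $\rho$, and $\varphi(t)=O(e^{k\lambda|t|})$. If $\varphi(T(z))$ is meromorphic at $\rho$, it is a meromorphic function of $V$, and therefore $\varphi$ has period $2\pi i/\lambda$. An entire function of exponential type with this period is a Laurent polynomial in $e^{\lambda t}$.
\end{proof}

\section{Elliptic families of $k$-labelled increasing trees}\label{sec:main}

\subsection{The classification}
For $\gamma>0$ put $S(t)=\sinh(\gamma t)/\gamma$ and $C(t)=\cosh(\gamma t)$. For $\gamma=0$ put $S(t)=t$ and $C(t)=1$. Given a partition $k+1=\mu_1+\dots+\mu_\ell$ and distinct complex numbers $a_1,\dots,a_\ell$, define
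\begin{equation}\label{eq:R}
R(t)=\frac{\varphi_0k^k}{k!}\,S(t)^{k-1}\prod_{i=1}^{\ell}\big(C(t)+a_iS(t)\big)^{\mu_i},
\qquad
\varphi_R(t)=\Big(R(t)^{1/k}\frac{d}{dt}\Big)^{k}\,t .
\end{equation}
We say that $\varphi_R$ has \emph{type} $(k;\mu_1,\dots,\mu_\ell)$.

Inverting $z=\int_0^TR(t)^{-1/k}dt$ gives a power series $T=\varphi_0z^k/k!+\cdots$ in $z^k$, and $T^{(k)}=\varphi_R(T)$ by the chain rule. So $\varphi_R$ is a power series with constant term $\varphi_0$. For the solution of~\eqref{eq:ode} we get
\[
\varphi=\varphi_R\quad\Longleftrightarrow\quad T'(z)^k=R(T(z)).
\]

If $\varphi$ is a polynomial of degree at most one, then $T$ is entire and the family is not elliptic. The next theorem covers all other weights.

\begin{theorem}\label{thm:main}
Consider $k$-labelled increasing trees, $k\ge1$, with $\varphi_j>0$ for some $j\ge2$. Then $T'$ extends to a meromorphic function on $\C$ if and only if $\varphi=\varphi_R$ for some $R$ of one of the \emph{elliptic types}
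\[
(2;1,1,1),\qquad(3;2,2),\qquad(4;3,2),\qquad(6;4,3)
\]
or one of the \emph{degenerate types}
\[
(1;1,1),\qquad(2;2,1),\qquad(k;k+1).
\]
The family is elliptic for the elliptic types, and it is not elliptic for the degenerate types.
\end{theorem}

\begin{remark}
For $k=2$ we have $\varphi_R=R'/2$. The case $\gamma=0$ gives the binary and ternary families of~\cite{KP}. The case $\gamma>0$ gives linear combinations of $e^{\pm2\gamma t}$ and $e^{\pm4\gamma t}$. Among them are $\cosh t$, of elliptic type, and $e^t$, of type $(2;2,1)$.
\end{remark}

\begin{remark}\label{rem:pos}
For each elliptic type, $\varphi_R$ has non-negative coefficients whenever all $a_i\ge0$, for every $\gamma\ge0$. Indeed, $R^{1/k}$ is a positive multiple of a product of factors $Q^{1-1/e}$, where $e\mid k$ and $Q$ is $S$ or $C+a_iS$. Consider non-negative combinations of products of the powers $Q^{j/e}$, $j\ge0$, and of power series with non-negative coefficients. The operator $R^{1/k}d/dt$ preserves this class and lowers each $j$ by one modulo $e$. After $k$ steps all exponents are non-negative integers.
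\end{remark}

\subsection{Proof of sufficiency}
Put $f=S(T)/C(T)$, so that $T'=f'/(1-\gamma^2f^2)$. The equation $T'^k=R(T)$ is equivalent to
\begin{equation}\label{eq:f}
f'^k=\frac{\varphi_0k^k}{k!}\,f^{k-1}\prod_{i=1}^{\ell}(1+a_if)^{\mu_i}.
\end{equation}
The function $g=f/(1+a_1f)$ then satisfies
\[
g'^k=\frac{\varphi_0k^k}{k!}\,g^{k-1}\prod_{i=2}^{\ell}\big(1+(a_i-a_1)g\big)^{\mu_i}.
\]
These are classical binomial equations of Briot and Bouquet. Up to affine changes of $z$ and $g$, the non-constant solutions for the four elliptic types are
\[
\wp(z;g_2,g_3),\qquad\wp'(z;0,1),\qquad\wp(z;1,0)^2,\qquad\wp(z;0,1)^{-3},
\]
as one checks from $\wp'^2=4\wp^3-g_2\wp-g_3$. Hence $T'$ is elliptic. For the three degenerate types the solutions are $e^z$, $\cosh z$ and $z^k$. Then $T'$ is rational in $z$ or in an exponential, so it is meromorphic and not elliptic. \qed

\subsection{Proof of necessity}\label{ssec:nec}
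Assume that $T'$ is meromorphic on $\C$.

\smallskip
\emph{Step 1: a single-valued function $Y$.}
We first show $\rho<\infty$. Otherwise take $j\ge2$ with $\varphi_j>0$. Once $T(x)\ge1$, Taylor's formula gives $T(x+\delta)\ge\delta^k\varphi_jT(x)^2/k!$. So $T$ doubles within a distance $O(T(x)^{-1/k})$. These distances have a finite sum, a contradiction.

By Lemma~\ref{lem:growth} there are two cases.
\begin{itemize}
\item $\varphi$ is a polynomial of degree $N+1\ge2$. Put $\gamma=0$, $P=\varphi$ and $Y=T$.
\item $\varphi(t)=P(e^{2\gamma t})$ with $\gamma>0$ and a Laurent polynomial $P$ of top degree $N\ge1$. Choose $\gamma$ maximal, so that the exponents occurring in $P$ have greatest common divisor one. Put $Y=e^{2\gamma T}$.
\end{itemize}
The function $T$ continues along every path that avoids the poles of $T'$. Two branches differ by a constant, which is a period of $\varphi$ by~\eqref{eq:ode}. Hence $Y$ is single-valued. It has no essential singularity, because $P(Y)=T^{(k)}$ has none. So $Y$ is meromorphic on $\C$, with a pole at $\rho$.

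For even $k$, multiplying~\eqref{eq:ode} by $2T'$ and integrating gives
\begin{equation}\label{eq:energy}
\sum_{j=1}^{k-1}(-1)^{j-1}T^{(j)}T^{(k-j)}=2\Phi(T),\qquad\Phi(t)=\int_0^t\varphi(x)\,dx .
\end{equation}
If $\gamma>0$, a circuit around $\rho$ changes $T$ but not the left side. So $\Phi$ is periodic, which means that $P$ has no constant term. Then $\Phi(T)$ is a function of $Y$, and~\eqref{eq:energy} holds for every determination of $(2\gamma)^{-1}\log Y$.

\smallskip
\emph{Step 2: the expansion at a pole.}
Let $Y(z_0+x)\sim cx^{-e}$ at a pole $z_0$. Comparing leading terms in~\eqref{eq:ode} shows that $e=k/N$ and that $c^N$ is the same at all poles. As $\zeta$ runs through the $k$-th roots of unity, $\zeta^{-e}$ runs through the $N$-th roots of unity. So for any two poles $z_0,z_1$ there is a $\zeta$ with $\zeta^k=1$ such that $Y(z_0+x)$ and $Y(z_1+\zeta x)$ have the same leading term.

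We claim that whenever these leading terms agree, the two functions are equal. Let $u_0(x)$ and $u_1(x)$ be the corresponding determinations of $T$. For $\gamma>0$ choose the logarithms so that $u_1-u_0\to0$. Both satisfy the differential equation in~\eqref{eq:ode}, and also~\eqref{eq:energy} if $k$ is even. We have $u_0'\sim c_0x^{-p-1}$ with $c_0\ne0$, where $p=e$ if $\gamma=0$ and $p=0$ if $\gamma>0$.

Suppose that $v=u_1-u_0$ is not zero. Then $v\sim c_1x^r$ with $c_1\neq0$ and an integer $r>-p$. Since
\[
\frac{v^{(k)}}{v}\sim\varphi'(u_0)=\frac{u_0^{(k+1)}}{u_0'}\sim(-1)^k\,\ff{(p+k)}{k}\,x^{-k},
\]
we get $\ff rk=(-1)^k\ff{(p+k)}{k}$. For $-p<r<k$ the left side is too small in modulus. For $r\ge k$ it is positive and increasing. So $k$ is even and $r=p+k$. Subtract the two instances of~\eqref{eq:energy} and let $x\to0$. The terms of second order in $v$ tend to zero, and we obtain
\[
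0=\lim_{x\to0}\sum_{j=1}^{k}(-1)^{j-1}u_0^{(j)}v^{(k-j)}=c_0c_1\,\ff{(p+k)}{k}\sum_{j=1}^k\frac1{p+j}.
\]
This contradiction proves the claim.

\smallskip
\emph{Step 3: the symmetry group.}
Let $\mathcal G$ be the group of maps $z\mapsto\zeta z+\omega$, $\zeta^k=1$, that leave $Y$ invariant. It contains the rotations $z\mapsto\zeta z$, since $T$ is a series in $z^k$. So it consists of all such maps with $\omega$ in the period group $\Lambda$ of $Y$. The group $\Lambda$ is discrete and $\zeta_k\Lambda=\Lambda$.

By Step 2, $\mathcal G$ is transitive on the poles, and the stabilizer of a pole has order exactly $e$. Thus $Y$ induces a function with a single, simple pole on the Riemann surface $\C/\mathcal G$. This surface is compact if $\Lambda$ has rank two. Otherwise it becomes compact after adding one or two points. Call the compact surface $X$.

We show that $Y$ is holomorphic at the added points. By~\eqref{eq:ode} there is a polynomial $Q$ such that
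\begin{equation}\label{eq:clunie}
|Y|\le\big|Q(Y'/Y,\dots,Y^{(k)}/Y)\big|\qquad\text{wherever $|Y|$ is large.}
\end{equation}
We use the Nevanlinna functions $m(r,Y)$, $N(r,Y)$ and $\mathbf T(r,Y)=m(r,Y)+N(r,Y)$. The lemma on the logarithmic derivative~\cite{Hay} states that $m(r,Y^{(j)}/Y)=O(\log(r\mathbf T(r,Y)))$ outside a set of finite measure. By~\eqref{eq:clunie} the same bound holds for $m(r,Y)$.

If $\Lambda=0$, then $N(r,Y)=O(\log r)$. Hence $\mathbf T(r,Y)=O(\log r)$, and $Y$ is rational. If $\Lambda=\omega\Z$, then $N(r,Y)=O(r)$, and hence $\mathbf T(r,Y)=O(r)$. Every value is then taken finitely often modulo $\omega$. By Picard's theorem $Y$ is rational in $e^{2\pi iz/\omega}$. In both cases the quotients $Y^{(j)}/Y$ stay bounded near the added points, and by~\eqref{eq:clunie} so does $Y$.

Therefore $Y$ has degree one on $X$. It is an isomorphism of $X$ onto the Riemann sphere.

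\smallskip
\emph{Step 4: the list.}
The function $f=S(T)/C(T)$ is a M\"obius transform of $Y$, so it is a global coordinate on $X$. The differential $(dz)^k=(df)^k/f'^k$ is $\mathcal G$-invariant and descends to $X$.

At the image of a point $z_0$ with stabilizer of order $e'$, a local coordinate is $(z-z_0)^{e'}$. There the differential has a pole of order $k-k/e'$. At an added point a local coordinate is $z^{-k}$ if $\Lambda=0$, and $e^{\pm2\pi iz/\omega}$ if $\Lambda=\omega\Z$. The pole order there is $k+1$ or $k$, respectively.

Rank one forces $k\le2$. Rank two forces $k\in\{1,2,3,4,6\}$, and $k=1$ is excluded because $X$ is not a torus. The possibilities are as follows, with the image of the origin listed first.
\[
\begin{array}{c|c|l|l}
\text{rank of }\Lambda&k&\text{orders of the stabilizers}&\text{pole orders on }X\\ \hline
0&\text{any}&k&k-1;\ k+1\\
1&1&1&0;\ 1,1\\
1&2&2,2&1;\ 2,1\\
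2&2&2,2,2,2&1;\ 1,1,1\\
2&3&3,3,3&2;\ 2,2\\
2&4&4,4,2&3;\ 3,2\\
2&6&6,3,2&5;\ 4,3
\end{array}
\]
The origin corresponds to $f=0$. Write the other poles as $f=-1/a_i$, where $a_i=0$ stands for $f=\infty$. Then~\eqref{eq:f} holds up to a constant factor, and $f\sim\varphi_0z^k/k!$ shows that the factor is one. Hence $\varphi=\varphi_R$ with one of the stated types. \qed

\section{Explicit families and hook-length formul\ae}

\subsection{Families of bounded degree}
For polynomial $\varphi$ the admissible parameters can be given exactly.

\begin{theorem}\label{thm:poly}
Let $\varphi$ be a polynomial. The family of $k$-labelled increasing trees is elliptic precisely in the following cases.
\begin{enumerate}
\item[(i)] $k=2$, $\varphi$ has degree two or three, and $\int_0^t\varphi(x)\,dx$ has no multiple root.
\item[(ii)] $k=3$, and for some $s,q\ge0$ with $s^2\ne4q$,
\[
\varphi/\varphi_0=1+10s\,t+(10s^2+24q)\,t^2+36sq\,t^3+27q^2t^4 .
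\]
\item[(iii)] $k=4$, and for some $a,b\ge0$ with $a\ne b$,
\begin{align*}
\varphi/\varphi_0={}&1+14(3a+2b)\,t+5(24a^2+54ab+7b^2)\,t^2\\
&+20a(2a+b)(2a+13b)\,t^3+160a^2b(2a+3b)\,t^4+256a^3b^2t^5 .
\end{align*}
\item[(iv)] $k=6$, and for some $a,b\ge0$ with $a\ne b$,
\begin{align*}
\varphi/\varphi_0={}&1+132(4a+3b)\,t+504(9a^2+22ab+4b^2)\,t^2\\
&+56(162a^3+963a^2b+600ab^2+32b^3)\,t^3\\
&+189a(27a^3+444a^2b+696ab^2+128b^3)\,t^4\\
&+1512a^2b(27a^2+120ab+56b^2)\,t^5\\
&+27216a^3b^2(3a+4b)\,t^6+46656a^4b^3t^7 .
\end{align*}
\end{enumerate}
In these cases $T$ itself is an elliptic function.
\end{theorem}

\begin{remark}
For $k=3$ and $\varphi=1+10t+10t^2$ the first terms are
\[
(T_n)=(1,10,300,19800,2442000,\dots).
\]
For $k=4$ and $\varphi=1+28t+35t^2$ they are $(T_n)=(1,28,3234,1060752,\dots)$.
\end{remark}

\begin{proof}
By Section~\ref{ssec:nec} we have $\gamma=0$, so $T=f$. The formul\ae{} result from carrying out the $k$ differentiations in~\eqref{eq:R}, with $(a_1,a_2)=(a,b)$ for $k\ge3$, and with $s=a+b$, $q=ab$. For example, when $k=3$ one finds $\varphi_R/\varphi_0=W'^2+3WW''$ with $W=S(C+aS)(C+bS)$. The stated ranges clearly give non-negative coefficients. It remains to show that they are necessary.

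Let $k=3$. The coefficients $\varphi_1$ and $\varphi_2$ show that $s\ge0$ and that $q$ is real. Then $q\ge0$ follows from $\varphi_3$ if $s>0$, and from $\varphi_2$ if $s=0$.

Let $k\in\{4,6\}$. The polynomial $R$ is real and $\mu_1\ne\mu_2$, so $a$ and $b$ are real. If $ab=0$, then $\varphi_1\ge0$ gives the claim. So assume $ab\ne0$.

For $k=4$, $\varphi_5\ge0$ gives $a>0$. If $b<0$, then $\varphi_4\ge0$ gives $2a+13b<0$, and $\varphi_1\ge0$ gives $2a+b>0$. This would make $\varphi_3$ negative.

For $k=6$, $\varphi_7\ge0$ gives $b>0$. If $a<0$, then $\varphi_6\ge0$ gives $3a+4b\le0$. This would make $\varphi_1$ negative.
\end{proof}

\subsection{Lattice sums}
For an elliptic family let $\gamma$, $Y$ and the period lattice $\Lambda$ be as in Section~\ref{ssec:nec}. Note that $\rho=\int_0^\infty R(t)^{-1/k}dt$.

\begin{theorem}\label{thm:lattice}
For an elliptic $k$-labelled family, the hook sums~\eqref{eq:hook} are as follows.

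If $\varphi$ is a polynomial of degree $d$, put $p=k/(d-1)$ and $c=\big(\ff{(p+k-1)}{k}/\varphi_d\big)^{1/(d-1)}$. Then for $n\ge1$
\[
H_n=(d-1)\,c\,\binom{kn+p-1}{p-1}\sum_{\omega\in\Lambda}\frac1{(\rho+\omega)^{kn+p}} .
\]
If $\varphi$ is not a polynomial, let $\rho'$ be any zero of $Y$. Then for $kn\ge3$
\[
H_n=\frac1{2\gamma n}\sum_{\omega\in\Lambda}\left(\frac1{(\rho+\omega)^{kn}}-\frac1{(\rho'+\omega)^{kn}}\right).
\]
\end{theorem}

\begin{proof}
Let $\varphi$ be a polynomial. By Step 3, $T$ is a Laurent series in $(\rho-z)^p$ near $\rho$. So its principal part is the single term $c(\rho-z)^{-p}$, where $c>0$ is determined by~\eqref{eq:ode}. The poles are the points $\zeta(\rho+\omega)$. Here $\omega\in\Lambda$, and $\zeta$ runs through $k/p=d-1$ representatives of the $k$-th roots of unity modulo the $p$-th roots of unity. The principal part at such a pole is $c(\rho+\omega-z/\zeta)^{-p}$.

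Differentiate these principal parts $kn$ times and add them. Since $kn+p\ge3$, the sum converges absolutely and is a linear combination of translates of derivatives of $\wp$. It differs from $T^{(kn)}$ by an entire function that is the derivative of an elliptic function. This difference is therefore zero. Now set $z=0$ and use~\eqref{eq:hook}.

In the second case, Step 3 shows that the zeros and the poles of $Y$, with multiplicity, are the points $\zeta(\rho'+\omega)$ and $\zeta(\rho+\omega)$, with $\zeta^k=1$ and $\omega\in\Lambda$. Apply the same argument to the $(kn-1)$-th derivative of $2\gamma T'=Y'/Y$.
\end{proof}

For $k\ge3$ the lattice is explicit whenever the poles of $Y$ have order $e\ge2$. Indeed $\Lambda=\omega_0\Z[\zeta_k]$ for some $\omega_0$, since $\Z[\zeta_k]$ is a principal ideal domain. The non-zero points of $\C/\Lambda$ with stabilizer of order $e$ are the classes of $\varepsilon\omega_0/(1-\zeta_e)$, where $\varepsilon$ is a unit of $\Z[\zeta_k]$. As $\rho$ has least modulus in its class, it is itself of this form. Hence
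\begin{equation}\label{eq:lattice}
\Lambda=(1-\zeta_e)\,\rho\,\Z[\zeta_k].
\end{equation}
We apply this to the parameters $\{a,b\}=\{0,1\}$, for which $\rho$ is a Beta integral.

\begin{coroll}
For the five families
\[
\begin{array}{c|c|l|c}
k&p&\varphi(t)&\kappa\\ \hline
3&3&1+10t+10t^2&6\\
4&4&1+28t+35t^2&24\\
4&2&1+42t+120t^2+80t^3&\sqrt6\\
6&3&1+396t+2016t^2+1792t^3&3\sqrt5\\
6&2&1+528t+4536t^2+9072t^3+5103t^4&(80/3)^{1/3}
\end{array}
\]
we have $\rho=\frac1k\,k!^{1/k}\,\mathrm B\big(\frac1k,\frac1p\big)$ and, for $n\ge1$,
\[
\sum_{\mathfrak t\in\mathcal O(n)}\prod_{v\in\mathfrak t}\frac{\varphi_{\deg(v)}}{\ff{(kh_v)}{k}}
=\frac{\kappa}{\rho^{kn+p}}\binom{kn+p-1}{p-1}
\sum_{\substack{\alpha\in\Z[\zeta_k]\\ \alpha\equiv1\bmod(1-\zeta_p)}}\frac1{\alpha^{kn+p}} .
\]
\end{coroll}

The first row is the formula quoted in the introduction.

\begin{example}[\emph{Even-degree trilabelled trees}]
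Take $k=3$, $\varphi_0=1$, $\gamma=\frac12$ and $a_{1,2}=\pm\frac12$. Then $R=18\sinh^2(t/2)$ and $\varphi_R=2\cosh t-1$. This family consists of the unordered trilabelled increasing trees with even out-degrees in which each non-leaf has one of two colours. Its counting sequence is $(T_n)=(1,0,20,0,39600,\dots)$.

Here $T$ is odd, so we may take $\rho'=-\rho$. Also $e=3$ and $\rho^3=\frac29\mathrm B(\frac13,\frac13)^3$. Theorem~\ref{thm:lattice} and~\eqref{eq:lattice} give, for odd $n$,
\[
H_n=\frac2n\left(\frac{4\sqrt3\,\pi^3}{\Gamma(\frac13)^9}\right)^{n}
\sum_{\substack{\alpha\in\Z[\zeta_3]\\ \alpha\equiv1\bmod\sqrt{-3}}}\frac1{\alpha^{3n}} .
\]
\end{example}

\section{Increasing trees with several bucket-sizes}

We return to~\eqref{eq:volterra} and allow nodes of different sizes.

\begin{theorem}\label{thm:nonregular}
Let $m>k$. Then the family is not elliptic, whatever the degree-weights and the bucket-weights are. Moreover, $T'$ cannot have a pole of order at least two at $\rho$.
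\end{theorem}

\begin{remark}
For $m<2k$ a comparison of pole orders does not rule out a pole of $T$. The obstruction lies in the lower terms of the principal part, and Lemma~\ref{lem:div} isolates it.
\end{remark}

\subsection{A divisibility lemma}

\begin{lemma}\label{lem:div}
Let $d\ge2$, $L\ge1$ and $M\ge2L$ be integers. Let $\tau(s)=\sum_j\tau_js^j$ be a complex power series with $\tau_0=1$, and let $u=\tau^d=\sum_ju_js^j$. Put
\[
F(x)=\sum_{j=0}^L\tau_j\,\ff Lj\,x^j,\qquad G(x)=\sum_{j=0}^Lu_j\,\ff Mj\,x^j .
\]
If $G$ divides $F$, then $F=1$.
\end{lemma}

\begin{proof}
Suppose that $F$ is not constant. After rescaling $s$ we may assume that $F(1)=0$ and that $F$ has no zero in $|x|<1$. Then $[s^L]e^s\tau(s)=F(1)/L!=0$. We shall prove by induction that $[s^j]e^s\tau(s)\ne0$ for all $j\le L$, which is a contradiction.

Write $G(x)=\prod_{l=1}^n(1-\alpha_lx)$, where $n=\deg G$ and $|\alpha_l|\le1$. Put
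\begin{equation}\label{eq:beta}
\beta(x)=\frac{xG'(x)}{G(x)}=\sum_{l=1}^n\Big(1-\frac1{1-\alpha_lx}\Big)=\sum_{r\ge1}\beta_rx^r .
\end{equation}
We have $\beta_1=dM\tau_1$, so the linear coefficient of $F/G$ is $-\beta_1(1-L/(dM))$. The polynomial $F/G$ has degree at most $L-n$ and no zero in $|x|<1$. Since $L/(dM)\le\frac14$, it follows that
\begin{equation}\label{eq:beta1}
|\beta_1|\le\tfrac43(L-n).
\end{equation}

\emph{A recurrence.} We work modulo $s^{L+1}$ and write $\theta=s\,d/ds$. Let $g_i(s)$ be the image of $x^iG(x)$ under the linear map that sends $x^j$ to $s^j/\ff Mj$ for $j\le L$, and to $0$ for $j>L$. Then $g_0=u$, and
\[
\theta g_i=ig_i+\sum_{r\ge1}\beta_rg_{i+r}\quad(i\ge0),\qquad(M+1-\theta)g_i=sg_{i-1}\quad(i\ge1).
\]
Let $Y_{j,i}=[s^j]\,e^s\tau g_i/u$. This vanishes for $i>j$, and $Y_{j,0}=[s^j]e^s\tau$. Using also $\theta\tau/\tau=\theta u/(du)$, we obtain for $1\le i\le j\le L$
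\begin{equation}\label{eq:Y}
jY_{j,0}=Y_{j-1,0}+\frac1d\sum_{r\ge1}\beta_rY_{j,r},\qquad
(M+1-i)Y_{j,i}-\sum_{r\ge1}\beta_rY_{j,i+r}=Y_{j-1,i-1}.
\end{equation}

\emph{Rescaling.} Put $h=M/2\ge L$, $\sigma=n/h\in[0,1]$ and $\nu_i=1-\frac{2(i-1)}{3h}$. Thus $1=\nu_1\ge\dots\ge\nu_L>0$. For $0\le i\le j\le L$ define
\[
X_{j,i}=\frac{h^i\nu_1\cdots\nu_i}{\ff ji}\,Y_{j,i},\qquad N_j^2=\sum_{i=1}^j\nu_i|X_{j,i}|^2 .
\]
The statement we prove by induction is
\begin{equation}\label{eq:cone}
X_{j,0}\ne0\qquad\text{and}\qquad N_j\le\tfrac65|X_{j,0}| .
\end{equation}
It holds for $j=0$.

Fix $j$ with $1\le j\le L$. Let $e_0,\dots,e_j$ be the standard orthonormal basis of $\C^{j+1}$, and define a nilpotent operator $B$ by
\[
Be_0=0,\qquad Be_1=e_0,\qquad Be_i=\frac{j+1-i}{h\nu_i}\,e_{i-1}\quad(2\le i\le j).
\]
It is a contraction, since $h\nu_i=h-\frac23(i-1)\ge j+1-i$. Put $K=\beta(B)/h$ and $\xi=j\sum_{i=1}^jX_{j,i}e_i$. Then~\eqref{eq:Y} becomes
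\begin{equation}\label{eq:X}
jX_{j,0}=X_{j-1,0}+\frac{(K\xi)_0}{d},\qquad
(K\xi)_i=\frac{1+3\nu_i}{2}\,\xi_i-\nu_iX_{j-1,i-1}\quad(1\le i\le j).
\end{equation}

For a contraction $E$ and $v=(1-E)w$ we have $2\re\langle w,v\rangle-\|v\|^2=\|w\|^2-\|Ew\|^2\ge0$. Applying this with $E=\alpha_lB$ in~\eqref{eq:beta} gives
\begin{equation}\label{eq:accretive}
\re\langle Kv,v\rangle\le\frac\sigma2\|v\|^2\qquad\text{for all }v .
\end{equation}
Also $Ke_0=0$ and $Ke_1=\kappa e_0$, where $\kappa=\beta_1/h$. By~\eqref{eq:beta1}, $|\kappa|\le\frac43(1-\sigma)$.

\smallskip
\emph{The induction step.} Assume~\eqref{eq:cone} for $j-1$. The equations~\eqref{eq:X} are linear, so we may normalize $X_{j-1,0}=1$. Put
\[
b=(K\xi)_0,\qquad y^2=\sum_{i\ge2}\nu_i|\xi_i|^2,\qquad\tilde y^2=\sum_{i\ge2}|\xi_i|^2\ge y^2,\qquad r=jN_j=\sqrt{|\xi_1|^2+y^2}.
\]
By~\eqref{eq:X} we have $(K\xi)_1=2\xi_1-1$. By~\eqref{eq:X}, the Cauchy--Schwarz inequality and $\nu_i\le\nu_{i-1}$,
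\[
\re\langle K\xi,\xi\rangle\ge2|\xi_1|^2+\tfrac32y^2+\tfrac12\tilde y^2-\re\xi_1-\tfrac65y .
\]
Take $v=\xi+\frac\varepsilon2e_0-\frac13e_1$, where $|\varepsilon|=1$ and $b\bar\varepsilon=|b|$. Then
\begin{gather*}
\|v\|^2=\tfrac14+|\xi_1-\tfrac13|^2+\tilde y^2,\\
\re\langle Kv,v\rangle\ge\re\langle K\xi,\xi\rangle+\frac{|b|}2-\frac{2\re\xi_1-1}{3}-\frac{|\kappa|}6 .
\end{gather*}
Insert these into~\eqref{eq:accretive}, and use $(1-\sigma)\tilde y^2\ge(1-\sigma)y^2$ and the bound on $\kappa$. After adding $\frac56r$ to both sides we get
\[
\frac{|b|}2+\frac56r\le-\Big(2-\frac\sigma2\Big)r^2+\frac{5-\sigma}3|\xi_1|+\frac65y+\frac56r-\frac19-\frac\sigma{24}.
\]
The right side is affine in $\sigma$, so it suffices to bound it at $\sigma=0$ and $\sigma=1$. We apply Cauchy--Schwarz to the terms in $|\xi_1|$ and $y$, noting that
\[
\sqrt{\tfrac{25}9+\tfrac{36}{25}}+\tfrac56<2.9,\qquad\sqrt{\tfrac{16}9+\tfrac{36}{25}}+\tfrac56<2.628 .
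\]
Maximizing over $r$ gives the two bounds
\[
\frac{2.9^2}{8}-\frac19<0.95,\qquad\frac{2.628^2}{6}-\frac{11}{72}<0.999 .
\]
Hence $|b|/2+\frac56r<1$. Since $d\ge2$, the first equation of~\eqref{eq:X} yields
\[
j|X_{j,0}|\ge1-\tfrac12|b|>\tfrac56r=\tfrac56\,jN_j .
\]
This proves~\eqref{eq:cone} for $j$. In particular $[s^L]e^s\tau=X_{L,0}\ne0$, the desired contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nonregular}}
If $T'$ is elliptic, then $\rho<\infty$. So for both assertions we may assume that $\rho<\infty$ and that $T'$ has a pole of order $p+1\ge1$ at $\rho$.

Put $U=\varphi(T)$, $w=I^mU$ and $A(x)=\sum_b\psi_bx^{m-b}$. The polynomial $A$ has degree $a=m-k\ge1$, and $A(0)\ne0$. By~\eqref{eq:volterra},
\[
T=A(D)w,\qquad U=D^mw,\qquad A(D)U=T^{(m)} .
\]
Since $A(x)$ and $x^m$ are coprime, there are polynomials $A_1,A_2$ with
\begin{equation}\label{eq:bezout}
w=A_1(D)T+A_2(D)U .
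\end{equation}

On $[0,\rho)$ we have $T^{(k)}=U+\sum_{b>k}\psi_bI^{b-k}U$, and $U$ is non-decreasing. As $T^{(k)}$ is unbounded, $U(x)\to\infty$. Then $I^jU=o(U)$ for $j\ge1$, so $U\sim T^{(k)}$ and Lemma~\ref{lem:growth} applies.

Put $s=\rho-z$. Solving $A(D)U=T^{(m)}$ by variation of constants, and integrating $T'$, we get
\[
U=U_0+\epsilon(z)\log s,\qquad T=T_0+\eta\log s .
\]
Here $U_0$ and $T_0$ are meromorphic at $\rho$, $\eta$ is a constant, and $\epsilon$ is an entire function with $A(D)\epsilon=0$.

\smallskip
\emph{The case $p\ge1$.} Now $\varphi$ is a polynomial of degree $d=1+k/p\ge2$. The coefficient of $\log^ds$ in $U=\varphi(T)$ shows that $\eta=0$. So $T$ and $U$ are meromorphic at $\rho$, and by~\eqref{eq:bezout} so is $w$. The pole of $w$ has order $p-a$, and thus $p\ge2$.

Encode principal parts at $\rho$ as polynomials through $s^{-j-1}\mapsto x^j/j!$. Then $D$ becomes multiplication by $x$. If $w$ is encoded by $W$, which has degree $p-a-1$, then $T$ is encoded by $AW$ and $U$ by $x^mW$.

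Write $T=cs^{-p}\tau(s)$ with $\tau(0)=1$. Then $U=\varphi_dc^ds^{-dp}\big(\tau^d+O(s^p)\big)$. Take $L=p-1$ and $M=dp-1$ in Lemma~\ref{lem:div}. Reversing the polynomials $AW$ and $x^mW$, we find that up to non-zero constant factors
\[
G(x)=x^{L-a}W(1/x),\qquad F(x)=x^aA(1/x)\,G(x).
\]
So $G$ divides $F$, with a quotient of degree $a\ge1$. This contradicts the lemma and proves the second assertion.

\smallskip
\emph{The case $p=0$.} Assume that $T'$ is elliptic. By Lemma~\ref{lem:growth}, $V=e^{-\lambda T}$ is a local coordinate at $\rho$, and $\log s+\lambda T$ is holomorphic there. Hence $U=J(V)+T\,Q(V)$, where $J$ is meromorphic at $0$, $Q$ is holomorphic at $0$, and $Q(V)=-\lambda\epsilon$. For large $\re t$ this gives $\varphi(t)=J(e^{-\lambda t})+tQ(e^{-\lambda t})$, and therefore
\[
\varphi(t+2\pi i/\lambda)-\varphi(t)=\frac{2\pi i}{\lambda}\,Q(e^{-\lambda t}).
\]
The left side is entire and of exponential type, so $Q$ is a polynomial. The identity $Q(e^{-\lambda T})=-\lambda\epsilon$ then holds on every branch of $T$.

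Suppose that $Q$ is not constant. Since $\epsilon$ is entire, $e^{-\lambda T}$ is bounded near each pole of $T'$, uniformly over all branches. So each pole of $T'$ is simple and has a negative real residue. This is impossible, because the residues of an elliptic function sum to zero.

Thus $\epsilon$ is constant, and $A(0)\ne0$ forces $\epsilon=0$. Then $U$ is meromorphic at $\rho$, and by~\eqref{eq:bezout} so is $w'$. But $T'=A(D)w'$ cannot have a simple pole when $\deg A\ge1$. \qed

\section{Free multilabelled and $k$-tuple labelled increasing trees}

Two models of~\cite{KP} are not of the form~\eqref{eq:volterra}. In free multilabelled trees a node may receive any positive number of labels, and the exponential generating function satisfies $T'=\varphi(T)+T$. A $k$-tuple labelled tree carries $k$ increasing labellings at once. For these trees the series $T(z)=\sum_nT_nz^n/n!^k$ satisfies $z^{-1}(zD)^kT=\varphi(T)$. Both equations are derived in~\cite{KP}.

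\begin{theorem}\label{thm:other}
No family of free multilabelled or of $k$-tuple labelled increasing trees is elliptic.
\end{theorem}

\begin{proof}
Free multilabelled trees and $1$-tuple labelled trees satisfy~\eqref{eq:ode} with $k=1$, for the weights $\varphi(t)+t$ and $\varphi(t)$ respectively. By Section~\ref{sec:main} they are not elliptic.

Consider $k$-tuple labelled trees with $k\ge2$, and suppose that $T'$ is elliptic with a period $\omega\ne0$. The function $\varphi(T)$ is meromorphic at $\rho$ and asymptotic to $\rho^{k-1}T^{(k)}$ there. By Lemma~\ref{lem:growth}, $\varphi$ is a polynomial or a Laurent polynomial in some $e^{\lambda t}$.

Continue $T$ along a path from $0$ to $\omega$ and along its translates. We get $T(z+n\omega)=T(z)+n\eta$ for small $z$, all $n\ge0$ and a constant $\eta$. The differential equation shows that $\varphi(T(z)+n\eta)$ is a polynomial in $n$ of degree $k-1\ge1$. Its leading coefficient $\omega^{k-1}T^{(k)}(z)$ is not constant in $z$.

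If $\varphi$ is a polynomial, then $\varphi(T(z)+n\eta)$ is either independent of $n$ or has a constant leading coefficient. In the other case it is a linear combination of geometric sequences in $n$, which is never a non-constant polynomial. Both cases are contradictory.
\end{proof}

\section*{Outlook}
The bound on the bucket-sizes in Theorem~\ref{thm:nonregular} cannot be dropped. If a node may receive any positive multiple of $k$ labels, then $T^{(k)}=\varphi(T)+T$. So $k=3$ and $\varphi=1+9t+10t^2$ give an elliptic family. We have not classified the elliptic families with infinitely many non-zero bucket-weights, nor the families in which $T'$ is only an algebraic function of an elliptic function. For $\gamma>0$ it would also be of interest to replace the sufficient condition of Remark~\ref{rem:pos} by exact inequalities on the $a_i$, as in Theorem~\ref{thm:poly}.

\end{document}
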